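\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\BB}{\mathcal B}
\newcommand{\PP}{\mathcal P}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Omhat}{\widehat\Omega}
\DeclareMathOperator{\Cpct}{Cap}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Weak limits of the measures of maximal entropy for orthogonal
polynomials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a Borel probability measure on $\C$ with compact non-polar
support, and let $\omega_n$ be the measure of maximal entropy of its $n$-th
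orthonormal polynomial. Petersen and Uhre showed that $\{\omega_n\}$ is weak-*
pre-compact, that all its limits live on the polynomial convex hull of the
support, and that it converges to the equilibrium measure when $\mu$ is
$n$-th root regular. We give a short proof of this theorem, based on one
identity between Cauchy transforms. The proof needs no rational approximation
and no earlier result on the zeros or growth of orthogonal polynomials.
\end{abstract}

\section{Introduction and general results}

The monograph \cite{ST} of Stahl and Totik describes how the zeros of general
orthogonal polynomials reflect the potential theory of the underlying measure.
Christiansen, Henriksen, Pedersen and Petersen \cite{CHPP} found similar laws
for the Julia sets of these polynomials, and Petersen and Uhre \cite{PU} went
on to treat their measures of maximal entropy. The purpose of this paper is to
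give a simpler proof of the main theorem of \cite{PU}.

Let $\mu$ be a Borel probability measure on $\C$ whose support $S=S(\mu)$ is
compact and infinite. Its orthonormal polynomials are written
\[
P_n(z)=\gamma_nz^n+\cdots,\qquad \gamma_n>0.
\]
Thus $\int|P_n|^2\,d\mu=1$, and $\int q\,\overline{P_n}\,d\mu=0$ for every
polynomial $q$ of degree less than $n$. Let $\Omega$ be the unbounded
component of $\C\setminus S$. Its complement $K=K(\mu)$ is the filled support,
or polynomial convex hull of $S$. When $S$ is non-polar, $\omega_S$ stands for
its equilibrium measure.

\begin{definition}
The class $\BB$ consists of the Borel probability measures on $\C$ whose
support is compact and non-polar. A measure $\mu\in\BB$ is $n$-th root
regular, written $\mu\in\Reg$, if $\gamma_n^{1/n}\to1/\Cpct(S)$ as
$n\to\infty$.
\end{definition}

For $n\ge2$ let $K_n$ be the filled Julia set of $P_n$ and $\omega_n$ its
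measure of maximal entropy; these notions are recalled in
Section~\ref{background}. We shall prove the following.

\begin{maintheorem}[Petersen and Uhre \cite{PU}]\label{main}
If $\mu\in\BB$, then $\{\omega_n\}_{n\ge2}$ is weak-* pre-compact, and every
weak-* limit $\nu$ of a subsequence is a probability measure with
\[
S(\nu)\subseteq K(\mu).
\]
If in addition $\mu\in\Reg$, then
\[
\omega_n\overset{\mathrm{weak}^*}{\longrightarrow}\omega_{S(\mu)}.
\]
\end{maintheorem}

The first assertion is the dynamical counterpart of a classical result on
zeros, which we quote for comparison only.

\begin{theorem}[Fej\'er \cite{Fejer}, Widom \cite{Widom}; see
{\cite[Thm.~2.1.1]{ST}}]\label{zeros}
For $\mu\in\BB$, every $P_n$ has all its zeros in the convex hull of $S$. The
number of zeros of $P_n$ in a given compact subset of $\Omega$ is bounded
independently of $n$.
\end{theorem}

The proof of Theorem~\ref{main} in \cite{PU} rests on three separate
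estimates.
\begin{enumerate}
\item The sets $K_n$ are uniformly bounded. This is \cite[Lemma~2.2]{CHPP},
which comes from Fej\'er's theorem and the $n$-th root lower bound
\cite[Thm.~1.1.4]{ST}.
\item A point of $K_n$ has boundedly many preimages in a given compact subset
of $\Omega$. This comes from the $L^2$-minimality of $P_n/\gamma_n$ and a
refinement of the rational approximation lemma \cite[Lemma~1.3.2]{ST}.
\item For $\mu\in\Reg$ the limits put no mass on the interior of $K$. This
comes from the bound on Green's functions in \cite[Cor.~4.1]{CHPP}.
\end{enumerate}
Two later papers extend the convergence statement to more general sequences of
polynomials. Bayraktar and Efe \cite{BE} go through the same three steps.
Henriksen, Petersen and Uhre \cite{HPU} do without the third, but they assume
$n$-th root asymptotics and bounds on zeros like those of
Theorem~\ref{zeros}. Neither result covers non-regular measures.

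Our proof obtains both of the first two estimates from a single identity,
\[
P_nG_n=F_n\quad\text{on }\Omega,
\]
where $F_n$ and $G_n$ are normalized Cauchy transforms of $|P_n|^2\mu$ and
$\overline{P_n}\mu$. Far from $S$ the identity gives an explicit escape radius
common to all $P_n$, $n\ge2$. On the whole of $\Omega$ it shows that solutions
of $P_n=w$ are zeros of $F_n-wG_n$. For bounded $w$ these functions form a
normal family and equal $1$ at infinity, so they cannot have many zeros in a
compact set. The third estimate is not needed.

The identity itself is known. Up to normalization $G_n$ is the classical
function of the second kind, and the identity is a special case of a formula
that Saff \cite{Saff} and Simanek \cite{Simanek} used to estimate ratios of
polynomials away from the support. Our contribution is its use in place of the
results listed above. The passage from preimages to $\omega_n$ and the closing
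energy argument are those of \cite{PU}, the latter in the shorter form found
in \cite{HPU}.

\section{Background.}\label{background}

Besides the theorems of Montel and Hurwitz, we use only the standard facts
stated in this section. We write $\D(R)=\{z:|z|<R\}$.

\subsection{Potential theory}

For a compact set $E\subset\C$, let $\PP(E)$ be the set of Borel probability
measures on $E$. It is compact and metrizable in the weak-* topology. With the
sign convention of \cite{Ransford}, energy and capacity are given by
\[
I(\sigma)=\iint\log|z-t|\,d\sigma(z)\,d\sigma(t),\qquad
\log\Cpct(E)=\sup_{\sigma\in\PP(E)}I(\sigma),
\]
and $E$ is non-polar if $\Cpct(E)>0$. Energy is upper semicontinuous
\cite[Lemma~3.3.3]{Ransford}:
\begin{equation}\label{usc}
\sigma_k\to\sigma\text{ weak-* in }\PP(E)\quad\Longrightarrow\quad
\limsup_{k\to\infty}I(\sigma_k)\le I(\sigma).
\end{equation}
For non-polar $E$, exactly one measure maximizes $I$ on $\PP(E)$. This is the
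equilibrium measure $\omega_E$, and it is carried by the outer boundary of $E$
\cite[Thms.~3.3.2 and 3.7.6]{Ransford}. For $\mu\in\BB$ we have
$\partial K\subseteq S\subseteq K$, so $\omega_K=\omega_S$. In other words,
\begin{equation}\label{unique}
\omega_S\text{ is the only maximizer of }I\text{ on }\PP(K).
\end{equation}

\subsection{Polynomial dynamics}

Let $P(z)=\gamma z^d+\cdots$ have degree $d\ge2$. The points with bounded
orbit under $P$ form the filled Julia set $K_P$, a non-polar compact set. Its
equilibrium measure $\omega_P$ is the unique measure of maximal entropy of $P$
\cite{Brolin,Lyubich}. By \cite[Thm.~6.5.1]{Ransford},
\begin{equation}\label{energy}
I(\omega_P)=\log\Cpct(K_P)=-\frac{\log|\gamma|}{d-1}.
\end{equation}
The measure $\omega_P$ is balanced \cite{Brolin}: for every Borel set $V$,
\begin{equation}\label{balanced}
\omega_P(V)=\frac1d\int\#\bigl(P^{-1}(w)\cap V\bigr)\,d\omega_P(w).
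\end{equation}
Here and below, preimages and zeros are counted with multiplicity.

\section{Proof of Theorem~\ref{main}.}

Fix $\mu\in\BB$ and put
\[
r=\max_{t\in S}|t|>0,\qquad R=r+4r^2,\qquad \Omhat=\Omega\cup\{\infty\}.
\]
The set $\Omhat$ is a connected open subset of the Riemann sphere. For
$n\ge2$ define holomorphic functions on $\Omhat$ by
\[
F_n(z)=\int\frac{z}{z-t}\,|P_n(t)|^2\,d\mu(t),\qquad
G_n(z)=\int\frac{z}{z-t}\,\overline{P_n(t)}\,d\mu(t),
\]
where the kernel $z/(z-t)$ has the value $1$ at $z=\infty$.

\begin{lemma}\label{identity}
The functions $F_n$ and $G_n$, $n\ge2$, are locally uniformly bounded on
$\Omhat$. They satisfy $F_n(\infty)=1$, $G_n(\infty)=0$ and
\[
P_nG_n=F_n\quad\text{on }\Omega.
\]
\end{lemma}

\begin{proof}
We have $\int|P_n|^2\,d\mu=1$, and hence $\int|P_n|\,d\mu\le1$. So $|F_n(z)|$
and $|G_n(z)|$ are at most $\max_{t\in S}|z/(z-t)|\le1+r/\dist(z,S)$. The
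values at $\infty$ follow from orthonormality. Finally, for $z\in\Omega$,
\[
P_n(z)G_n(z)-F_n(z)
=z\int\frac{P_n(z)-P_n(t)}{z-t}\,\overline{P_n(t)}\,d\mu(t)=0,
\]
because the difference quotient is a polynomial in $t$ of degree $n-1$.
\end{proof}

\begin{lemma}\label{escape}
If $n\ge2$ and $|z|\ge R$, then $|P_n(z)|\ge2|z|$. Consequently
$K_n\subset\D(R)$.
\end{lemma}

\begin{proof}
Since $|z|>r$, we have $z\in\Omega$ and $|t/z|<1$ for all $t\in S$. The kernel
$z/(z-t)=1/(1-t/z)$ therefore has real part at least $1/2$, which gives
$|F_n(z)|\ge1/2$. On the other hand
\[
\frac{z}{z-t}=1+\frac tz+\frac{t^2}{z(z-t)},
\]
and $P_n$ is orthogonal to $1$ and $t$, so
\[
|G_n(z)|\le\frac{r^2}{|z|\,(|z|-r)}\le\frac1{4|z|}.
\]
Now $P_nG_n=F_n$ yields $|P_n(z)|\ge2|z|$. By iteration, the orbit of $z$
tends to $\infty$.
\end{proof}

\begin{proposition}\label{count}
For each compact set $V\subset\Omega$ there is a constant $M$ such that
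\[
\#\bigl(P_n^{-1}(w)\cap V\bigr)\le M
\qquad\text{whenever }n\ge2\text{ and }|w|\le R.
\]
\end{proposition}

\begin{proof}
Otherwise we can choose $n_k\ge2$ and $|w_k|\le R$ so that $P_{n_k}-w_k$ has
at least $k$ zeros in $V$. By Lemma~\ref{identity}, the function
\[
H_k:=F_{n_k}-w_kG_{n_k}=(P_{n_k}-w_k)\,G_{n_k}
\]
also has at least $k$ zeros in $V$. By the same lemma, the $H_k$ are locally
uniformly bounded on $\Omhat$ and $H_k(\infty)=1$. Montel's theorem provides a
subsequence converging locally uniformly on $\Omhat$ to a holomorphic function
$H$ with $H(\infty)=1$. As $\Omhat$ is connected, the zeros of $H$ are
isolated. By Hurwitz's theorem, each point of $V$ is then the centre of a disk
in which the number of zeros of $H_k$ stays bounded along the subsequence.
Finitely many of these disks cover $V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{escape}, all the $\omega_n$ lie in the compact space
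$\PP(\overline{\D(R)})$. This proves pre-compactness. Let $\nu$ be the limit of
a subsequence $\{\omega_{n_k}\}$. For compact $V\subset\Omega$, equation
\eqref{balanced} and Proposition~\ref{count} give
\[
\omega_n(V)=\frac1n\int_{\D(R)}\#\bigl(P_n^{-1}(w)\cap V\bigr)\,d\omega_n(w)
\le\frac Mn\longrightarrow0.
\]
Hence $\int\varphi\,d\nu=0$ for every continuous $\varphi$ with compact
support in $\Omega$. That is, $\nu\in\PP(K)$.

If $\mu\in\Reg$, then \eqref{usc} and \eqref{energy} give
\[
I(\nu)\ge\limsup_{k\to\infty}I(\omega_{n_k})
=\lim_{n\to\infty}\frac{-\log\gamma_n}{n-1}=\log\Cpct(S)=I(\omega_S).
\]
So $\nu=\omega_S$ by \eqref{unique}. The pre-compact sequence $\{\omega_n\}$
thus has $\omega_S$ as its only limit point, and therefore converges to it.
\end{proof}

\end{document}
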